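# Dunkl Green functions on arbitrary planar domains: sharp BMO, Wente and Brezis–Merle estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yan and Zhang proved that the planar Dunkl Newton kernel is in BMO, and the Green kernel of the disc is locally in BMO, exactly when the pole avoids the reflecting lines. We treat every open set and allow bounded measurable coefficients. If $w$ is the Dunkl weight and $y$ is the pole, then $w(y)$ times the Green kernel differs from a classical Green function by a uniformly bounded function. The global BMO norm is comparable to $1/w(y)$, with constants independent of the domain. We deduce Wente inequalities with the optimal weight and a Brezis–Merle inequality with the sharp exponent, both valid up to the reflecting lines. We also determine the BMO norms of all Dunkl–Riesz kernels in all dimensions, up to constants.

## 1. Introduction

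### 1.1 Notation

Let $R\subset\mathbb R^2$ be a nonempty reduced root system with $|\alpha|^2=2$, reflections $\sigma_\alpha$, reflection group $W$ and invariant multiplicity $k>0$. Put
$$w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)},\qquad d\mu=w\,dx,\qquad \mathcal H=\bigcup_{\alpha\in R}\alpha^\perp,$$
$$\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \gamma_y=\sum_{\alpha\in R_+,\ \alpha\perp y}k(\alpha),\qquad D_\alpha u(x)=\frac{u(x)-u(\sigma_\alpha x)}{\langle\alpha,x\rangle}.$$
The Dunkl operators are $T_j=\partial_j+\sum_{R_+}k(\alpha)\alpha_jD_\alpha$. Write $\nabla_k=(T_1,T_2)$ and $\Delta_k=T_1^2+T_2^2$. The heat kernel of $\Delta_k$ is $h_t$, and the Newton kernel is $N_k=\int_0^\infty h_t\,dt$.

For a Euclidean ball $B$, let $F_B$ be the $\mu$-average of $F$ over $B$, and set
$$\operatorname{osc}_q(F,B)=\Big(\frac1{\mu(B)}\int_B|F-F_B|^q\,d\mu\Big)^{1/q},\qquad \|F\|_{\mathrm{BMO}(V,\mu)}=\sup_{B\subset V}\operatorname{osc}_1(F,B).$$
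We omit $V$ when it is the whole space. The classical space is $\mathrm{BMO}(dx)$. We write $\|f\|_1=\|f\|_{L^1(\mu)}$. For $z\notin\mathcal H$ put
$$r_z=\tfrac12\operatorname{dist}(z,\mathcal H),\qquad B_z=B(z,r_z).$$

### 1.2 Known results

Chanillo and Li [CL] proved uniform gradient and BMO bounds for planar Green functions of $-\operatorname{div}A\nabla$ with measurable $A$. They deduced estimates of Wente type and of Brezis–Merle type [BM]. To my knowledge, the best Dunkl analogues are those of Li, Yan and Zhang [LYZ].

* **BMO** (Theorem 1.1 there). $N_k(\cdot,y)\in\mathrm{BMO}(\mu)$ if and only if $y\notin\mathcal H$. The same holds locally for the Green kernel $G_k$ of the unit disc. The upper bound is uniform for $y$ in compact subsets of $\mathbb R^2\setminus\mathcal H$. Their Corollary 2.5 gives the lower bound $c/w(y)$ for $N_k$.
* **Wente** (Theorem 1.2). Unweighted Wente estimates for $N_k$ hold on a bounded domain if and only if its closure avoids $\mathcal H$.
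* **Brezis–Merle** (Theorem 1.4). On such domains there is an $L^1$–BMO bound, and an exponential estimate with an unspecified exponent.

Two-sided kernel bounds with multiplicative constants are known for $N_k$ and $G_k$ in rank one [GLR], for the invariant Newton kernel in type $A$ [GS], and for $h_t$ in general [ADH, DH1].

### 1.3 Operators and Green kernels

Let $A$ be a real measurable matrix, not necessarily symmetric. Let $b_\alpha=b_\alpha\circ\sigma_\alpha$ be measurable functions. Assume, with $\lambda>0$, that
$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\Lambda,\qquad 0\le b_\alpha\le\Lambda .$$
No invariance of $A$ is required. We consider
$$Lu=-\frac1w\operatorname{div}(wA\nabla u)+2\sum_{\alpha\in R_+}b_\alpha\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle^2},$$
defined through the form
$$\mathcal E(u,\varphi)=\int A\nabla u\cdot\nabla\varphi\,d\mu+\sum_{\alpha\in R_+}\int b_\alpha\,D_\alpha u\,D_\alpha\varphi\,d\mu .$$
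The choice $A=I$, $b_\alpha=k(\alpha)$ gives $L=-\Delta_k$.

Let $\Omega\subset\mathbb R^2$ be any nonempty open set. It need not be bounded, smooth or $W$-invariant. Let $X(\Omega)$ be the completion of $C_c^\infty(\Omega)$ under $\mathcal E(u,u)^{1/2}$. Section 2 shows that its elements are functions on $\mathbb R^2$ vanishing off $\Omega$. It also shows that for bounded compactly supported $f$ (written $f\in L_c^\infty$) there are unique $Sf,S^*f\in X(\Omega)$ with
$$\mathcal E(Sf,\varphi)=\mathcal E(\varphi,S^*f)=\int f\varphi\,d\mu\qquad(\varphi\in X(\Omega)).$$

For $y\in\Omega$ let $f_\rho=\mathbf 1_{B(y,\rho)}/\mu(B(y,\rho))$ and $G_y^\rho=S^*f_\rho$. Then
$$\int G_y^\rho f\,d\mu=(Sf)_{B(y,\rho)}.\tag{1}$$
Following [GW], a *Green kernel* $G_y$ is a limit in $L^1_{\rm loc}(\mu)$ of $G^{\rho_j}_y$ with $\rho_j\to0$.

We show that Green kernels exist for every pole. For $L=-\Delta_k$ and every pole, $G_y=N_k(\cdot,y)$ when $\Omega$ is the plane, and $G_y=G_k(\cdot,y)$ when $\Omega$ is the disc. For general $L$ and $y\in\mathcal H$ we do not claim uniqueness, and our statements apply to every Green kernel.

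### 1.4 New results

Unless indicated otherwise, constants depend only on $R,k,\lambda,\Lambda$. **They are independent of $\Omega$ and of the pole.**

**Theorem 1.** *Let $y\in\Omega$, and let $V$ be any open neighbourhood of $y$.*

*(a) If $y\notin\mathcal H$, then $G_y$ is unique and $Sf(y)=\int G_yf\,d\mu$ for $f\in L^\infty_c$. Let $g_y$ be the classical Dirichlet Green kernel at $y$ of $-\operatorname{div}A\nabla$ on $\Omega\cap B_y$, extended by zero. Then*
$$\|w(y)G_y-g_y\|_{L^\infty(\mathbb R^2)}\le C.\tag{2}$$

*(b) If $y\notin\mathcal H$, then*
$$\|G_y\|_{\mathrm{BMO}(V,\mu)}\simeq\|G_y\|_{\mathrm{BMO}(\mu)}\simeq\|G_y\|_{\mathrm{BMO}(dx)}\simeq\frac1{w(y)}.\tag{3}$$
*Moreover, for $1<q<2$ and every disc $B\subset\mathbb R^2$ of radius $r$,*
$$r\Big(\frac1{\mu(B)}\int_{B\setminus\mathcal H}|\nabla G_y|^q\,d\mu\Big)^{1/q}\le\frac{C_q}{w(y)}.\tag{4}$$

*(c) If $y\in\mathcal H$, then $G_y$ belongs neither to $\mathrm{BMO}(V,\mu)$ nor to $L^{1+1/\gamma_y}(V,\mu)$.*

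This contains [LYZ, Theorem 1.1], and (4) is the analogue of the Chanillo–Li gradient estimate. For the Newton kernel, (2) says that
$$w(y)N_k(x,y)=\frac1{2\pi}\log^+\frac{\operatorname{dist}(y,\mathcal H)}{|x-y|}+O(1),$$
uniformly for all $y\notin\mathcal H$ and almost all $x\in\mathbb R^2$.

Put $J(u,v)=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$ and $J_k(u,v)=T_1u\,T_2v-T_2u\,T_1v$.

**Theorem 2 (Wente).** *For $y\in\Omega\setminus\mathcal H$ and $u,v\in C_c^\infty(\mathbb R^2)$,*
$$w(y)\Big|\int G_y\,J_k(u,v)\,d\mu\Big|\le C\|\nabla_ku\|_{L^2(\mu)}\|\nabla_kv\|_{L^2(\mu)},$$
$$w(y)\Big|\int G_y\,J(u,v)\,dx\Big|\le C\|\nabla u\|_{L^2(dx)}\|\nabla v\|_{L^2(dx)}.$$
*The weight is optimal at every point: each inequality is reversed, with a constant $c>0$, by some nonzero $u,v$ supported arbitrarily close to $y$.*

Taking $\Omega=\mathbb R^2$ shows that the best constants in [LYZ, Theorem 1.2], on a bounded domain $D$, are comparable to $1/\inf_Dw$. That theorem is the statement of when they are finite.

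**Theorem 3 (Brezis–Merle).** *$S$ extends continuously to a map $L^1(\mu)\to L^1_{\rm loc}(\mu)$, and*
$$\|Sf\|_{\mathrm{BMO}(\mu)}\le C\int|f|\,dx.\tag{5}$$
*For $0\ne f\in L^1(\mu)$, $a>0$ and $0<\beta<4\pi\lambda$,*
$$\int_{\Omega\cap B(0,a)}\exp\Big(\beta\,\frac{w\,|Sf|}{\|f\|_1}\Big)dx\le\frac{C\,|\Omega\cap B(0,2a)|}{4\pi\lambda-\beta}.\tag{6}$$
*If $A=\lambda I$, $\beta=4\pi\lambda$ and $\Omega\cap B(0,a)\neq\emptyset$, the left side is unbounded in $f$.*

Thus the sharp threshold for $-\Delta_k$ is $4\pi$ on every domain. The proof also shows that the supremum of the admissible exponents in [LYZ, Theorem 1.4], on $D\Subset\mathbb R^2\setminus\mathcal H$, is exactly $4\pi\inf_Dw$.

The notation of §1.1 makes sense in $\mathbb R^n$, and the classification extends to every dimension and order.

**Theorem 4.** *In $\mathbb R^n$, let $0<s<n+2\gamma$, and let $I_s=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}h_t\,dt$ be the kernel of $(-\Delta_k)^{-s/2}$. For every $y\in\mathbb R^n$,*
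$$\|I_s(\cdot,y)\|_{\mathrm{BMO}(\mu)}\simeq\sup_{r>0}\frac{r^s}{\mu(B(y,r))},$$
*with constants depending only on $n,R,k,s$. Hence $I_s(\cdot,y)\in\mathrm{BMO}(\mu)$ if and only if $s\ge n+2\gamma_y$. For $s=n$ the norm is comparable to $1/w(y)$.*

Section 7 shows that the way coefficients are inserted matters. For the operators $-\sum T_i(a_{ij}T_j)$, the BMO conclusion can fail at every pole off $\mathcal H$.

The proof of Theorem 1 uses no heat kernel estimates. It combines the truncation method of Stampacchia, [GW] and [BG] with a Sobolev inequality on the discs $B_z$ in which no mean value is subtracted.

## 2. Energy estimates

On $B_z$ we have
$$w\simeq w(z),\qquad |\nabla w|\le Cw(z)/r_z,\qquad |\langle\alpha,x\rangle|\ge r_z.\tag{7}$$
We also use the standard volume estimate in $\mathbb R^n$,
$$\mu(B(x,r))\simeq r^n\prod_{\alpha\in R_+}(|\langle\alpha,x\rangle|+r)^{2k(\alpha)}.\tag{8}$$
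It shows that $\mu$ is doubling and that $\sup_{2B}w\le C\mu(B)/|B|$. In particular $\|F\|_{\mathrm{BMO}(\mu)}\le C\|F\|_{\mathrm{BMO}(dx)}$. In the plane, the John–Nirenberg inequality on the square circumscribed about $B$ gives
$$\operatorname{osc}_q(F,B)\le C_q\|F\|_{\mathrm{BMO}(2B,\mu)}\qquad(q<\infty).\tag{9}$$
For Lebesgue averages write $[F]_{q,B}=(|B|^{-1}\int_B|F|^q\,dx)^{1/q}$.

**Lemma 1.** *For $u\in C_c^\infty(\mathbb R^2)$ and $z\notin\mathcal H$,*
$$[u]_{10,B_z}\le Cw(z)^{-1/2}\|\nabla u\|_{L^2(\mu)}.$$

*Proof.* The chamber containing $z$ is a sector. Let $\Sigma$ be its middle third. For $x\in B_z$ and $\xi\in\Sigma$, the numbers $\langle\alpha,x\rangle$ and $\langle\alpha,\xi\rangle$ have the same sign, so
$$|\langle\alpha,x+\xi\rangle|\ge|\langle\alpha,x\rangle|+c|\xi|\qquad(\alpha\in R).$$
Keep the term $c|\xi|$ only for a wall nearest to $z$. With $\kappa=\min k>0$ this gives
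$$w(x+\xi)\ge c\,w(z)(1+|\xi|/r_z)^{2\kappa}.$$

Integrate $\nabla u$ along the rays from $x$ with directions in $\Sigma$, and average over the directions. With $\Phi=w^{1/2}|\nabla u|$ we obtain
$$w(z)^{1/2}|u(x)|\le C\int\frac{\Phi(x+\xi)}{|\xi|(1+|\xi|/r_z)^{\kappa}}\,d\xi .$$
On $\{|\xi|>r_z\}$ the kernel has $L^2$ norm at most $C$, so this part is at most $C\|\Phi\|_{L^2(dx)}$. On $\{|\xi|\le r_z\}$ the kernel has $L^{5/3}$ norm at most $Cr_z^{1/5}$. By Young's inequality, this part has $L^{10}$ norm at most $C|B_z|^{1/10}\|\Phi\|_{L^2(dx)}$. ∎

If $d=\operatorname{dist}(x,\mathcal H)>0$ and $|z-x|<d/3$, then $x\in B_z$ and $r_z\le d\le|x|$. Fubini's theorem therefore gives
$$\int_{B(0,a)}|F|\,dx\le C\int_{B(0,2a)}[F]_{1,B_z}\,dz.\tag{10}$$
Taking $F=wu^2$ and using Lemma 1,
$$\|u\|_{L^2(B(0,a),\mu)}\le Ca\|\nabla u\|_{L^2(\mu)}.$$

So an $\mathcal E$-Cauchy sequence converges in $L^2_{\rm loc}(\mu)\cap H^1_{\rm loc}(\mathbb R^2\setminus\mathcal H)$. The limit function determines the limits of $\nabla u$ and $b_\alpha^{1/2}D_\alpha u$. Hence $X(\Omega)$ is a space of functions, Lemma 1 holds on it, and the Lax–Milgram theorem defines $S$ and $S^*$.

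By mollification, $X(\Omega)$ contains the Lipschitz functions compactly supported in $\Omega$. By approximation and weak compactness, it is stable under multiplication by compactly supported Lipschitz functions. For the same reason it is stable under $u\mapsto\Psi(u)$ for Lipschitz $\Psi$ with $\Psi(0)=0$.

Since $S^*$ is the operator $S$ for $A^T$, every estimate for $S$ also holds for $S^*$. Fix
$$p_0=1+\frac1{1+2\gamma},\qquad p=\frac{1+p_0}2 .$$

**Lemma 2.** *Let $f\in L_c^\infty$ and $u=Sf$. For every bounded, integrable, piecewise continuous $\psi\ge0$,*
$$\lambda\int\psi(u)|\nabla u|^2\,d\mu\le\|f\|_1\int_{\mathbb R}\psi.\tag{11}$$
*Moreover, for $z\notin\mathcal H$ and $a>0$,*
$$[u]_{4,B_z}\le\frac{C\|f\|_1}{w(z)},\qquad \|u\|_{L^{p_0}(B(0,a),\mu)}\le C_a\|f\|_1.\tag{12}$$

*Proof.* Test the equation with $\Psi(u)$, where $\Psi(t)=\int_0^t\psi$. Since $\Psi$ is nondecreasing, $D_\alpha u\,D_\alpha\Psi(u)\ge0$. This gives (11).

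By (11), $u_t=\min(|u|,t)$ satisfies $\|\nabla u_t\|^2_{L^2(\mu)}\le Ct\|f\|_1$. Lemma 1 and Chebyshev's inequality give
$$\frac{|B_z\cap\{|u|>t\}|}{|B_z|}\le t^{-10}[u_t]_{10,B_z}^{10}\le\Big(\frac{C\|f\|_1}{t\,w(z)}\Big)^5 .$$
The left side is also at most $1$. Integrating against $4t^3\,dt$ proves the first bound in (12).

For the second, apply (10) to $F=w|u|^{p_0}$. We have $[F]_{1,B_z}\le C\|f\|_1^{p_0}w(z)^{1-p_0}$. The function $w^{1-p_0}$ is locally integrable because $2\gamma(p_0-1)<1$. ∎

**Existence of Green kernels.** Let $g=G_y^\rho$, $m>0$ and $\tau\in\mathbb R$. Apply (11) with $\psi(t)=(m+|t-\tau|)^{-p}$. By Cauchy–Schwarz, for every disc $B$,
$$\int_B|\nabla g|\,d\mu\le Cm^{(1-p)/2}\Big(\int_B(m+|g-\tau|)^p\,d\mu\Big)^{1/2}.\tag{13}$$
By (12) and (13), the family $G^\rho_y$ is bounded in $L^{p_0}_{\rm loc}(\mu)$ and in $W^{1,1}_{\rm loc}(\mathbb R^2\setminus\mathcal H)$. Rellich's theorem gives a sequence converging almost everywhere, hence in $L^p_{\rm loc}(\mu)$. So Green kernels exist. By interpolation, every sequence defining a Green kernel converges in $L^p_{\rm loc}(\mu)$.

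By (1), whenever $Sf$ is continuous at $y$,
$$\int G_yf\,d\mu=Sf(y).\tag{14}$$

**Identification with $N_k$ and $G_k$.** Let $L=-\Delta_k$, $\Omega=\mathbb R^2$ and $f\in L^\infty_c$. Since $|e^{t\Delta_k}f|\le C_f\min(1,t^{-1-\gamma})$, the continuous functions $u_j=\int_0^je^{t\Delta_k}f\,dt$ converge uniformly to the potential $N_kf$.

They lie in the $L^2$ domain of $\Delta_k$, for which the Schwartz class is a core. Hence they lie in $X(\mathbb R^2)$, and
$$\mathcal E(u_j,\varphi)=\int(f-e^{j\Delta_k}f)\varphi\,d\mu,\qquad \mathcal E(u_j,u_j)\le2\|f\|_1\|u_j\|_\infty .$$
Passing to the weak limit gives $Sf=N_kf$. By (14), $G_y=N_k(\cdot,y)$ for all $y$.

On the unit disc $\mathbb D$, [GLR, Theorem 3.1] gives $G_k=N_k-K$, where
$$K(x,y)=C_k\int(1+|x|^2|y|^2-2\langle x,\zeta\rangle)^{-\gamma}\,d\nu_y(\zeta)$$
and $\nu_y$ is a probability measure on $\{|\zeta|\le|y|\}$. The kernel $K$ is symmetric, is $\Delta_k$-harmonic in $x\in\mathbb D$, and equals $N_k$ for $|x|=1$.

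For $f\in L_c^\infty(\mathbb D)$, the potential $Kf$ is smooth near $\overline{\mathbb D}$. So $u=(N_kf-Kf)\mathbf 1_{\mathbb D}$ is continuous, has finite energy, and solves the weak equation in $\mathbb D$. The truncations $\operatorname{sgn}(u)(|u|-\varepsilon)_+$ have compact support in $\mathbb D$ and are bounded in $X(\mathbb D)$. Thus $u\in X(\mathbb D)$ and $u=Sf$. By (14), $G_y=G_k(\cdot,y)$.

## 3. Comparison with the Euclidean problem

The next lemma is classical. Its first estimate is Talenti's level-set argument [Ta].

**Lemma 3.** *Let $U$ be bounded and open. Let $v\in H_0^1(U)$ solve $-\operatorname{div}A\nabla v=F$, where $F$ is bounded and $\int_U|F|\,dx\le M$. Extend $v$ by zero. Then*
$$|\{|v|>t\}|\le|U|e^{-4\pi\lambda t/M},\qquad \|v\|_{\mathrm{BMO}(dx)}\le CM .$$

*Proof.* Put $m(t)=|\{|v|>t\}|$. Testing with $\operatorname{sgn}(v)\min((|v|-t)_+,\varepsilon)$ gives
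$$\lambda\int_{\{t<|v|<t+\varepsilon\}}|\nabla v|^2dx\le M\varepsilon.$$
The coarea formula, the isoperimetric inequality and Cauchy–Schwarz then give
$$\int_t^{t+\varepsilon}\sqrt{4\pi m(s)}\,ds\le(M\varepsilon/\lambda)^{1/2}\big(m(t)-m(t+\varepsilon)\big)^{1/2}.$$
Hence $4\pi\lambda m\le-Mm'$ almost everywhere. Since $m$ is nonincreasing, the first estimate follows.

Let $\tau$ be a median of $v$ on a disc $B$. Each function $v_t=\min((v-\tau)_\pm,t)$ vanishes on at least half of $B$. As in (11), $\int|\nabla v_t|^2dx\le Mt/\lambda$. The Sobolev–Poincaré inequality gives $[v_t]_{4,B}^2\le CMt$. Therefore
$$|B\cap\{|v-\tau|>t\}|\le C|B|\min(1,M^2/t^2).$$
Integrating in $t$ proves the second estimate. ∎

We use the following form of the De Giorgi–Moser theorem [GT, Theorems 8.17, 8.22 and 8.25]. It requires no regularity of $\partial\Omega$.

Let $B$ be a disc of radius $r$, and let $h$ be an $H^1(B)$-limit of Lipschitz functions compactly supported in $\Omega$. Suppose that $-\operatorname{div}A\nabla h=F_0+\operatorname{div}F_1$ in $\Omega\cap B$, with $F_0,F_1\in L^4(B)$. Then $h$ is continuous in $\Omega\cap B$, and
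$$\|h\|_{L^\infty(\frac12B)}\le C\big([h]_{4,B}+r[F_1]_{4,B}+r^2[F_0]_{4,B}\big).\tag{15}$$

**Lemma 4.** *Let $f\in L_c^\infty$ and $z\in\Omega\setminus\mathcal H$. Let $v\in H_0^1(\Omega\cap B_z)$ solve $-\operatorname{div}A\nabla v=fw$. Then $Sf$ is continuous in $\Omega\cap B_z$, and*
$$\|w\,Sf-v\|_{L^\infty(\frac12B_z)}\le C\|f\|_1 .$$

*Proof.* Put $u=Sf$ and
$$Z=2\sum_{\alpha\in R_+}b_\alpha\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle^{2}}.$$
For $\varphi\in C_c^\infty(\Omega\cap B_z)$, the changes of variable $x\mapsto\sigma_\alpha x$ turn the weak equation into
$$\int wA\nabla u\cdot\nabla\varphi\,dx=\int(f-Z)\,w\varphi\,dx.$$
So $h=wu-v$ satisfies
$$-\operatorname{div}A\nabla h=-wZ-\operatorname{div}(uA\nabla w)\qquad\text{in }\Omega\cap B_z.$$

Apply (12) on $B_z$ and on the discs $\sigma_\alpha B_z=B_{\sigma_\alpha z}$. Together with (7), this gives
$$[wu]_{4,B_z}+r_z[uA\nabla w]_{4,B_z}+r_z^2[wZ]_{4,B_z}\le C\|f\|_1.$$
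The first estimate of Lemma 3 gives $[v]_{4,B_z}\le C\|f\|_1$. The boundary hypothesis on $h$ holds by the definitions of $X(\Omega)$ and $H_0^1$. So (15) proves the bound. Both $h$ and $v$ are continuous in $\Omega\cap B_z$, and hence so is $u$. ∎

## 4. Proof of Theorem 1

### Step 1: part (a)

Let $U=\Omega\cap B_y$. For $F\in L^2(U)$, let $v_F\in H_0^1(U)$ solve $-\operatorname{div}A\nabla v_F=F$. This function is continuous in $U$, and $F\mapsto v_F(y)$ is bounded on $L^2(U)$ [GT, Theorems 8.16 and 8.22]. The classical kernel $g_y$ is the $L^2$ function with $v_F(y)=\int g_yF\,dx$.

By Lemma 4, (14) holds for every $f\in L^\infty_c$, so $G_y$ is unique. Evaluating the estimate of Lemma 4 at the centre $z=y$ gives
$$\Big|\int\big(w(y)G_y-g_y\big)f\,d\mu\Big|\le C\|f\|_1\qquad(f\in L_c^\infty).$$
This is (2).

### Step 2: the upper bounds in (3)

The function $g_y$ is the weak $L^2$ limit of the solutions for $A^T$ with data $\mathbf 1_{B(y,\rho)}/|B(y,\rho)|$. Lemma 3 and lower semicontinuity give $\|g_y\|_{\mathrm{BMO}(dx)}\le C$. By (2),
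$$\|G_y\|_{\mathrm{BMO}(V,\mu)}\le\|G_y\|_{\mathrm{BMO}(\mu)}\le C\|G_y\|_{\mathrm{BMO}(dx)}\le C/w(y).$$

This also proves (5) for $f\in L^\infty_c$. Let $\phi$ be supported in a disc $B$, with $|\phi|\le1/\mu(B)$ and $\int\phi\,d\mu=0$. The bound just proved, applied to $A^T$, gives $|S^*\phi|\le C/w$ almost everywhere. Hence
$$\Big|\int\phi\,Sf\,d\mu\Big|=\Big|\int f\,S^*\phi\,d\mu\Big|\le C\int|f|\,dx .$$
Taking the supremum over $\phi$ gives (5).

### Step 3: the lower bound in (3), and part (c)

We claim that for every $y\in\Omega$, every Green kernel $G_y$ and all sufficiently small $r$,
$$\operatorname{osc}_p(G_y,B(y,r))\ge\frac{c\,r^2}{\mu(B(y,r))}.\tag{16}$$
How small $r$ must be may depend on $G_y$, but $c$ does not.

Let $B=B(y,r)\Subset\Omega$. Take $r$ so small that $|\langle\alpha,x\rangle|\ge|\langle\alpha,y\rangle|/2$ on $B$ for every $\alpha$. Let $0\le\eta\le1$ be a cutoff that is radial about $y$, equals $1$ on $\frac12B$, vanishes off $B$, and has $|\nabla\eta|\le2/r$. Then $D_\alpha\eta=0$ whenever $\alpha\perp y$.

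Write $WB=\bigcup_{\sigma\in W}\sigma B$. For $g=G_y^\rho$ with $\rho<r/2$,
$$1=\mathcal E(\eta,g)\le\frac Cr\int_B|\nabla g|\,d\mu+C_y\int_{WB}|g|\,d\mu .$$
Insert (13) and let $\rho=\rho_j\to0$. For all $m>0$ and $\tau\in\mathbb R$,
$$1\le\frac Cr\,m^{(1-p)/2}\Big(\int_B(m+|G_y-\tau|)^p\,d\mu\Big)^{1/2}+C_y\int_{WB}|G_y|\,d\mu .$$
For small $r$ the last term is at most $1/2$. Choose $\tau=(G_y)_B$ and any $m>\operatorname{osc}_p(G_y,B)$. Then $1\le Cr^{-1}(m\mu(B))^{1/2}$, which proves (16).

As $r\to0$, the ratio $r^2/\mu(B(y,r))$ tends to $1/(\pi w(y))\in(0,\infty]$. By (9) and (16),
$$\|G_y\|_{\mathrm{BMO}(V,\mu)}\ge c/w(y).$$
This completes (3) and proves the BMO assertion in (c).

Now let $y\in\mathcal H$ and $q=1+1/\gamma_y$, so that $q>p$. For small $r$, (8) gives $\mu(B)\simeq r^{2+2\gamma_y}$, with constants depending on $y$. By (16),
$$\int_B|G_y|^q\,d\mu\ge c_y\,r^{2+2\gamma_y-2\gamma_yq}=c_y>0 .$$
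This does not tend to zero with $r$, so $G_y\notin L^q(V,\mu)$.

### Step 4: the gradient estimate (4)

Put $M=1/w(y)$. Let $g=G_y^\rho$ with $B(y,\rho)\subset\Omega\cap\frac12B_y$. Then
$$\|g\|_{\mathrm{BMO}(\mu)}\le CM,\qquad |g|\le CM\ \text{ a.e. off }B_y .$$
The first bound is (5) applied to $f_\rho$. The second follows from (1) and Lemma 4, because $v=0$ when $f$ vanishes on $B_y$.

Suppose first that $2B$ meets $WB_y$. Then $\mu(B)\ge cr^2/M$ by (7) and (8). Apply (11) with $\psi(t)=(M+|t-g_B|)^{-2}$. Hölder's inequality with $1/q=1/2+1/q^*$, followed by (9), gives
$$\Big(\frac1{\mu(B)}\int_B|\nabla g|^qd\mu\Big)^{1/q}\le\frac{C\big(M+\operatorname{osc}_{q^*}(g,B)\big)}{(M\mu(B))^{1/2}}\le\frac{C_qM}r .$$

Otherwise, choose a $W$-invariant Lipschitz cutoff $\eta$ that equals $1$ on $B$, vanishes off $W(2B)$, and has $|\nabla\eta|\le1/r$. It vanishes on $B_y$, and $D_\alpha(\eta^2g)=\eta^2D_\alpha g$. Thus
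$$0=\mathcal E(\eta^2g,g)\ge\int A\nabla(\eta^2g)\cdot\nabla g\,d\mu .$$
Expanding and using ellipticity,
$$\int_B|\nabla g|^2d\mu\le C\int g^2|\nabla\eta|^2d\mu\le CM^2\mu(B)/r^2.$$

In both cases (4) holds for $g$, uniformly in $\rho$. It passes to $G_y$ by weak lower semicontinuity. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** For $u,v\in C_c^\infty(\mathbb R^2)$,
$$\Big|\int F\,J(u,v)\,dx\Big|\le C\|F\|_{\mathrm{BMO}(dx)}\|\nabla u\|_{L^2(dx)}\|\nabla v\|_{L^2(dx)},$$
$$\Big|\int F\,J_k(u,v)\,d\mu\Big|\le C\|F\|_{\mathrm{BMO}(\mu)}\|\nabla_ku\|_{L^2(\mu)}\|\nabla_kv\|_{L^2(\mu)} .$$
The first inequality is from [CLMS]. The second is the dual form of [LYZ, Theorem 4.1], which rests on the commutator theorem of [DH2]. Together with (3), they give both upper bounds.

For optimality we localize an argument of [CLMS]. Let $B=B(y,r)$ be small, with $2B\Subset\Omega\cap B_y$. Since $p<2$, (16) and (7) give
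$$\inf_\tau[G_y-\tau]_{2,B}\ge c/w(y).$$
So there is $\phi\in C_c^\infty(B)$ with
$$\int\phi\,dx=0,\qquad\|\phi\|_{L^2(dx)}=1,\qquad\int G_y\phi\,dx\ge cr/w(y).$$
By Bogovskiĭ's lemma [Ga, §III.3], $\phi=\partial_1u_1+\partial_2u_2$ with $u_i\in C_c^\infty(B)$ and $\|\nabla u_i\|_{L^2(dx)}\le C$.

Take $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$ and $|\nabla\chi|\le C/r$. Put
$$v_1=(x_2-y_2)\chi,\qquad v_2=-(x_1-y_1)\chi.$$
Then $\|\nabla v_i\|_{L^2(dx)}\le Cr$ and $\phi=J(u_1,v_1)+J(u_2,v_2)$. One of these two pairs reverses the Euclidean inequality.

For $u,v$ compactly supported in one open chamber, [LYZ, Lemma 4.3] states that
$$J_k(w^{-1/2}u,w^{-1/2}v)\,d\mu=J(u,v)\,dx,$$
$$\|\nabla_k(w^{-1/2}u)\|_{L^2(\mu)}^2=\|\nabla u\|_{L^2(dx)}^2+2\sum_{\alpha\in R_+}k(\alpha)^2\int\frac{u^2\,dx}{\langle\alpha,x\rangle^2}.$$
For $u$ supported in $B_y$, the last sum is at most $C\|\nabla u\|^2_{L^2(dx)}$, by (7) and Poincaré's inequality. So the same pair, multiplied by $w^{-1/2}$, reverses the Dunkl inequality. ∎

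**Proof of Theorem 3.** The extension of $S$ follows from (12). By approximation and Fatou's lemma, it suffices to prove (5) and (6) for $f\in L^\infty_c$. Estimate (5) was proved in Step 2 above.

Let $U=\Omega\cap B(0,2a)$, and let $\bar v\in H_0^1(U)$ solve $-\operatorname{div}A\nabla\bar v=|f|w$. Take $z\in\Omega\cap B(0,a)$ off $\mathcal H$. Then $\Omega\cap B_z\subset U$. By the weak maximum principle, the function $v$ of Lemma 4 satisfies $|v|\le\bar v$. Hence
$$w(z)|Sf(z)|\le\bar v(z)+C\|f\|_1 .$$
Lemma 3, with $M=\|f\|_1$, gives
$$\int_Ue^{\beta\bar v/\|f\|_1}dx\le\frac{4\pi\lambda\,|U|}{4\pi\lambda-\beta}.$$
This proves (6).

Now let $A=\lambda I$, so that $S=S^*$. Fix $y\in\Omega\cap B(0,a)$ off $\mathcal H$. We have $\|f_\rho\|_1=1$, and $Sf_\rho\to G_y$ almost everywhere along a sequence. Since $w(x)/w(y)=1+O(|x-y|)$, estimate (2) gives
$$w(x)G_y(x)=\frac1{2\pi\lambda}\log\frac1{|x-y|}+O(1)\qquad\text{near }y.$$
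Thus $\exp(4\pi\lambda\,wG_y)$ is bounded below near $y$ by a positive multiple of $|x-y|^{-2}$. This is not integrable, and Fatou's lemma proves the last assertion. ∎

For the Newton potential on $D\Subset\mathbb R^2\setminus\mathcal H$, (6) allows every unweighted exponent below $4\pi\inf_Dw$. The last argument excludes every exponent above $4\pi w(y)$, for each $y\in D$. This proves the statement following Theorem 3.

## 6. Proof of Theorem 4

Fix $y$. Put $\nu(r)=\mu(B(y,r))$ and $d(x,y)=\min_{\sigma\in W}|x-\sigma y|$. By [ADH, Theorems 4.1 and 4.4],
$$h_t(y,y)\ge\frac c{\nu(\sqrt t)},\qquad h_t(x,y)\le\frac{Ce^{-cd(x,y)^2/t}}{\nu(\sqrt t)},$$
$$|h_t(x,y)-h_t(z,y)|\le\frac{C|x-z|}{\sqrt t\,\nu(\sqrt t)}\qquad(|x-z|<\sqrt t/2).$$
The heat semigroup is symmetric and Markov, and it acts on polynomials by its power series [Ro]. Since $\Delta_k|x-y|^2=2n+4\gamma$,
$$\int h_t(x,y)\,d\mu(x)=1,\qquad\int|x-y|^2h_t(x,y)\,d\mu(x)=(2n+4\gamma)t.\tag{17}$$

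Let $F=\Gamma(s/2)I_s(\cdot,y)$ and $M=\sup_rr^s/\nu(r)$. The time integral converges at infinity because $s<n+2\gamma$. With (17), this shows that $F$ is locally integrable.

**Upper bound.** We split the time integral as in [LYZ, Proposition 2.2]. Let $B=B(z,r)$, and write $F=F_0+F_1$, where $F_0$ comes from $t<4r^2$. For $x\in B$,
$$|F_1(x)-F_1(z)|\le CM\int_{4r^2}^\infty rt^{-3/2}\,dt\le CM.$$
If $d(z,y)\le2r$, then $\mu(B)\simeq\nu(r)$, and (17) gives $(F_0)_B\le Cr^s/\mu(B)\le CM$. Otherwise $d(x,y)\ge r$ on $B$, and there
$$F_0\le CM\int_0^{4r^2}e^{-cr^2/t}\,\frac{dt}t\le CM.$$
In both cases $\operatorname{osc}_1(F,B)\le CM$.

**Lower bound.** Suppose $N=\|F\|_{\mathrm{BMO}(\mu)}<\infty$. By (8), $\nu(\sqrt{Kt})\ge cK^{n/2}\nu(\sqrt t)$ for $K\ge1$. So we can fix $K>2$, independent of $y$ and $t$, such that
$$h_{2t}(y,y)-h_{Kt}(y,y)\ge c/\nu(\sqrt t).$$

Put $H(t)=\int F\,h_t(\cdot,y)\,d\mu$. By the semigroup property,
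$$H(t)=\int_0^\infty\theta^{s/2-1}h_{\theta+t}(y,y)\,d\theta.$$
The function $h_t(y,y)=\|h_{t/2}(\cdot,y)\|^2_{L^2(\mu)}$ is nonincreasing in $t$. Keeping only $\theta<t$ in the difference, we get
$$H(t)-H(Kt)\ge c\,t^{s/2}/\nu(\sqrt t).\tag{18}$$

Tile $\mathbb R^n$ by cubes $P$ of side $\sqrt t$, with $y\in P_0$. By doubling, $\int_P|F-F_P|\,d\mu\le CN\mu(P)$, and the averages over adjacent cubes differ by at most $CN$. Hence
$$|F_P-F_{P_0}|\le CN(1+|x-y|/\sqrt t)\qquad(x\in P).$$
For $\tau\in\{t,Kt\}$, the Gaussian bound gives $\sum_P\mu(P)\sup_Ph_\tau(\cdot,y)\le C$. Using (17),
$$|H(\tau)-F_{P_0}|\le CN+CN\int\Big(1+\frac{|x-y|}{\sqrt t}\Big)h_\tau(x,y)\,d\mu(x)\le CN .$$
With (18), this gives $M\le CN$. The remaining assertions follow from (8). ∎

## 7. A counterexample for $-\sum T_i(a_{ij}T_j)$

Lemma 2 uses the sign of the reflection terms. That sign is lost if coefficients are placed between two Dunkl operators, and the BMO conclusion can then fail. We use the matrices of Meyers' example [Me].

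Let $R\subset\mathbb R^2$ be irreducible of rank two. Put
$$A=I+(K-1)\frac{x\otimes x}{|x|^2},\qquad \sqrt K>1+\frac1\gamma.$$
Define $\mathcal L=-\sum T_i(a_{ij}T_j)$ by the form $\int A\nabla_ku\cdot\nabla_k\varphi\,d\mu$ on the energy space $X$ of $-\Delta_k$ in $\mathbb R^2$.

**Proposition 5.** *Let $y\ne0$. There is no $G\in\mathrm{BMO}(\mu)$ such that $u(y)=\int G\,\mathcal Lu\,d\mu$ for all $u\in X\cap C^\infty(\mathbb R^2\setminus\{0\})$ with $\mathcal Lu\in C_c^\infty(\mathbb R^2)$.*

*Proof.* Put $e=y/|y|$, $\ell(x)=\langle e,x\rangle$ and $r=|x|$. Irreducibility gives $\sum_{R_+}k(\alpha)\,\alpha\otimes\alpha=\gamma I$. Hence
$$\nabla_k\ell=(1+\gamma)e,\qquad \sum_iT_i(\ell x_i)=(3+\gamma)\ell.$$
The product rule holds when one factor is radial. So, away from the origin,
$$A\nabla_k(r^{s-1}\ell)=(1+\gamma)r^{s-1}e+\big(K(s+\gamma)-1-\gamma\big)r^{s-3}\ell\,x,$$
$$\mathcal L(r^{s-1}\ell)=\big((1+\gamma)^2-K(s+\gamma)^2\big)r^{s-3}\ell .$$
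The last expression vanishes for $s_\pm=-\gamma\pm(1+\gamma)/\sqrt K$.

Let $u=\phi(r)\ell$, where $\phi$ is smooth on $(0,\infty)$, equals $r^{s_+-1}$ for $r\le1$, and equals $r^{s_--1}$ for $r\ge2$. Since $s_-<-\gamma<s_+$, both $\nabla_ku$ and $u/r$ lie in $L^2(\mu)$. Radial cutoffs then show that $u\in X$.

Since $\gamma>0$, test functions vanishing near the origin are dense in $X$. Thus $\mathcal Lu=f$ weakly, where $f$ is smooth, odd and supported in $\{1\le r\le2\}$. In particular $\int f\,d\mu=0$.

Apply the assumed representation to $u(\cdot/\varepsilon)$. For small $\varepsilon$,
$$(|y|/\varepsilon)^{s_-}=\varepsilon^{-2}\int G(x)f(x/\varepsilon)\,d\mu(x)\le C_f\,\varepsilon^{2\gamma}\|G\|_{\mathrm{BMO}(\mu)}.$$
But $-s_-=\gamma+(1+\gamma)/\sqrt K<2\gamma$, so this fails as $\varepsilon\to0$. ∎
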